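\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\br}{\mathbf r}

\begin{document}
\title[Pairs of diagonal cubic forms]{A short proof of the Hasse principle\\
for pairs of diagonal cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11L07, 11E76, 11P55}
\keywords{Diophantine equations, exponential sums, Hardy-Littlewood method}

\begin{abstract}
We give a short proof of the theorem of Br\"udern and Wooley that two diagonal
cubic forms over $\Q$, in thirteen or more variables, have a common non-trivial
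rational zero whenever they have one in the $7$-adic field. We leave three of
the variables free of smoothness constraints, and the Hardy-Littlewood method
then needs no pruning.
\end{abstract}
\maketitle

\section{Introduction}

The study of the simultaneous equations
\begin{equation}\label{sys}
a_1x_1^3+\dots+a_sx_s^3=b_1x_1^3+\dots+b_sx_s^3=0,
\end{equation}
with integral coefficients, goes back to Davenport and Lewis \cite{DL}, who
found non-trivial integral solutions for $s\ge18$. Cook \cite{C72} and Vaughan
\cite{V77} lowered this bound to $17$ and then to $16$. At that point a local
condition intervenes, since \cite{DL} contains a system in fifteen variables
with no non-trivial $7$-adic solution. Under the assumption that no such
obstruction occurs, Baker and Br\"udern \cite{BB} treated $15$ variables, and
Br\"udern \cite{B90} treated $14$. Finally, Br\"udern and Wooley \cite{BW07}
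reached the limit that square-root cancellation imposes on the circle method.
The object of this paper is a simpler proof of their theorem.

\begin{theorem}\label{T1}
Let $s\ge13$. The system \eqref{sys} is non-trivially soluble in $\Z$ if and
only if it is non-trivially soluble in $\Q_7$.
\end{theorem}

We recover their quantitative result as well. Write $\mathcal N(P)$ for the
number of solutions of \eqref{sys} in $\Z^s\cap[-P,P]^s$.

\begin{theorem}\label{T2}
Let $s\ge13$ and $(a_j,b_j)\in\Z^2\setminus\{(0,0)\}$ $(1\le j\le s)$. Suppose
that every non-trivial linear combination of the two forms in \eqref{sys} has
at most five vanishing coefficients, and that \eqref{sys} is non-trivially
soluble in $\Q_7$. Then $\mathcal N(P)\gg P^{s-6}$.
\end{theorem}

The condition $(a_j,b_j)\ne(0,0)$ is in force also in \cite[\S5]{BW07}.

The proof in \cite{BW07} employs one classical Weyl sum and $s-1$ smooth ones.
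Where the classical sum is small, it appeals to a twelfth moment estimate that
is obtained by counting large Fourier coefficients. The complementary set is
handled by a delicate pruning process. This calls for a sharp fourteenth moment,
a weighted mean value over major arcs, pointwise bounds for smooth Weyl sums,
and the sharp moment of order $77/10$ from \cite{BW01}. The companion paper
\cite{BW07b} builds on the same twelfth moment to weaken the hypotheses of
Theorem~\ref{T2}. Later, the same authors \cite{BW16} dealt with $r$ equations
in $6r+1$ variables. There all but six of the Weyl sums are classical, but the
coefficients must be in general position, and the required mean value comes
from a recursion through auxiliary systems of growing size.

We follow \cite{BW16} in mixing the two kinds of sums, and we take exactly three
to be classical, with pairwise independent arguments. Three is few enough that
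the twelfth moment estimate survives when any one of them is removed. We prove
this by duality and one pointwise inequality. Three is also enough to
dispense with pruning. When all three sums are large, their rational
approximations come from a single rational point, and the $8/3$-th moment of
their product is controlled by a convergent Euler product. One application of
H\"older's inequality, against the eighth moment of the smooth sums, then
finishes the minor arcs. None of the four pruning ingredients listed above is
needed.

No result first proved in \cite{BW07} is assumed. Apart from standard facts
about Weyl sums and smooth numbers, we quote three earlier theorems, all of
which are inputs to \cite{BW07} too. They are Wooley's bound for the sixth
moment of a smooth Weyl sum, Baker's theorem on a single equation in seven
variables, and Cook's theorem on $p$-adic solubility. They appear below as
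Lemmata~\ref{wooley}, \ref{baker} and~\ref{cook}.

The twelfth moment is announced in section~2 and estimated in section~3.
Section~4 supplies the two mean values that take the place of pruning. We set up
the circle method in section~5, and treat the minor and major arcs in sections~6
and~7, thereby proving Theorem~\ref{T2}. Theorem~\ref{T1} is deduced in
section~8.

Throughout, $P$ is large, $p$ is a prime, $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$.
Statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants
may depend on $\eps$, on $s$ and on fixed coefficients, but never on $P$, on $p$,
or on the parameter $Q$ of section~5.

\section{A mixed twelfth moment}

Let $\mathcal A(P,R)$ be the set of natural numbers not exceeding $P$ that have
no prime factor larger than $R$. For a parameter $\eta\in(0,1)$, put
\[
f(\alpha)=\sum_{1\le|x|\le P}e(\alpha x^3)\qquad\text{and}\qquad
h(\alpha)=\sum_{|x|\in\mathcal A(P,P^\eta)}e(\alpha x^3).
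\]
Each of these is twice the real part of the customary sum over positive $x$, so
the estimates in the literature carry over at once. We put $\delta=10^{-4}$, and
fix $\eta$ in accordance with the following lemma.

\begin{lemma}[Wooley]\label{wooley}
If $\eta$ is sufficiently small, then
$\int_0^1|h(\alpha)|^6\,d\alpha\ll P^{13/4-3\delta}$.
\end{lemma}

Indeed, \cite[Theorem 1.2]{W00} permits any exponent exceeding
$3+(\sqrt{2833}-43)/41=3.2494\ldots$.

Until the end of section~7 we assume the hypotheses of Theorem~\ref{T2}. Write
$\Lambda_j(\ba)=a_j\alpha_1+b_j\alpha_2$, and call two indices
\emph{equivalent} when the corresponding forms are proportional. By hypothesis,
\emph{each equivalence class has at most five members}. There are therefore at
least three classes, and we relabel so that $1$, $2$ and $3$ are pairwise
inequivalent. These three indices are called \emph{classical}, and the others
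\emph{smooth}. Accordingly, we define
\[
F_j=f(\Lambda_j(\ba))\quad(1\le j\le3),\qquad
F_j=h(\Lambda_j(\ba))\quad(4\le j\le s).
\]

\begin{theorem}\label{T3}
Let $J$ be obtained from $\{1,\dots,13\}$ by deleting one classical index. Then
\[
\int_{\T^2}\prod_{j\in J}|F_j|\,d\ba\ll P^{25/4-2\delta}.
\]
\end{theorem}

For twelve smooth sums this is \cite[Lemma 6]{BW07}. Here and later we use the
fact that a non-singular integral matrix induces a measure preserving map of
$\T^2$.

\section{Fourier coefficients by duality}

In this section we prove Theorem~\ref{T3}. The passage to Fourier coefficients
along differences of two cubes is due to Br\"udern and Wooley \cite[\S3]{BW07},
and the use of Weyl differencing against a sum over a thin set comes from
Wooley \cite{W03}. We replace their analysis of large values by the duality
argument familiar from the large sieve (see \cite{M}).

Let $X$ be the range of summation in either $f$ or $h$, and let $\nu(n)$ count
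the solutions of $x^3-y^3=n$ with $x,y\in X$. The function $\nu$ is supported on
$O(P^2)$ integers, and the divisor bound gives
\begin{equation}\label{nu}
\nu(0)\le2P,\qquad \nu(n)\ll P^\eps\quad(n\ne0).
\end{equation}

\begin{lemma}\label{dual}
Let $E(\theta)$ be $f(c\theta)$ or $h(c\theta)$, where $c$ is a fixed non-zero
integer. For $u\in L^2(\T)$, put
\[
\psi(n)=\int_0^1u(\theta)|E(\theta)|^2e(n\theta)\,d\theta .
\]
Then, for any set $\mathcal Z$ of $O(P^2)$ integers, one has
\[
P|\psi(0)|^2+\sum_{n\in\mathcal Z}|\psi(n)|^2\ll P^{3+\eps}\|u\|_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{nu} we have $\int_0^1|E|^4\,d\theta=\sum_n\nu(n)^2\ll P^{2+\eps}$, so
Schwarz's inequality disposes of the term $P|\psi(0)|^2$. Next, Cauchy's
inequality gives
\[
|E(\theta)|^4\le(4P+1)\sum_{|k|\le2P}
\Bigl|\sum_{x,\,x+k\in X}e\bigl(c\theta((x+k)^3-x^3)\bigr)\Bigr|^2
=(4P+1)\sum_m w(m)e(m\theta).
\]
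Here $w(m)$ counts certain solutions of $3ck(x-y)(x+y+k)=m$ with $|k|\le2P$ and
$|x|,|y|\le P$. Thus $w(0)\ll P^2$, and $w(m)\ll P^\eps$ for $m\ne0$. Now put
\[
S=\sum_{n\in\mathcal Z}|\psi(n)|^2\qquad\text{and}\qquad
K(\theta)=\sum_{n\in\mathcal Z}\overline{\psi(n)}e(n\theta).
\]
By orthogonality and Cauchy's inequality,
\[
\int_0^1|E|^4|K|^2\,d\theta\ll
P^3S+P^{1+\eps}\Bigl(\sum_{n\in\mathcal Z}|\psi(n)|\Bigr)^2\ll P^{3+\eps}S .
\]
Since $S=\int_0^1u|E|^2K\,d\theta$, Schwarz's inequality yields
$S^2\ll\|u\|_2^2P^{3+\eps}S$, and the lemma follows.
\end{proof}

\begin{lemma}\label{block}
Let $i,j,k$ be pairwise inequivalent, and let $l$ and $m$ be smooth indices
equivalent to $i$ and $j$, respectively. Then
\[
\int_{\T^2}|F_lF_m|^3|F_iF_jF_k|^2\,d\ba\ll P^{25/4-2\delta}.
\]
\end{lemma}

\begin{proof}
Substitute $\ba=\beta(b_j,-a_j)+\gamma(b_i,-a_i)$. Then $\Lambda_i$ and
$\Lambda_l$ become non-zero integral multiples of $\beta$, and $\Lambda_j$ and
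$\Lambda_m$ become non-zero integral multiples of $\gamma$. Also,
$\Lambda_k=c\beta+d\gamma$ with non-zero integers $c$ and $d$. On expanding
$|F_k|^2$, we find that the integral equals
\[
\sum_n\nu(n)\psi_1(cn)\psi_2(dn),
\]
where $\psi_1$ and $\psi_2$ are as in Lemma~\ref{dual}, with $(u,E)$ equal to
$(|F_l|^3,F_i)$ and $(|F_m|^3,F_j)$, respectively. In both cases
$\|u\|_2^2=\int_0^1|h|^6\,d\alpha$. By \eqref{nu}, Cauchy's inequality and
Lemma~\ref{dual}, the sum is $O(P^{3+\eps}\int_0^1|h|^6\,d\alpha)$. It remains
to apply Lemma~\ref{wooley}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T3}]
Fix $\ba$. Among the ten smooth indices in $J$, choose $l$ with $|F_l|$ maximal.
Among those inequivalent to $l$, choose $m$ with $|F_m|$ maximal. Let $J_1$ and
$J_2$ consist of the members of $J$ equivalent to $l$ and $m$, respectively.
Neither set has more than five elements, and $J$ has only two classical members.
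Hence there is a two-element set $J_3\subseteq J\setminus(J_1\cup J_2)$ such
that $J_1\cup J_2\cup J_3$ contains both classical members. Each of the
remaining $10-|J_1|-|J_2|$ indices $n\in J$ is smooth and inequivalent to $l$,
and so satisfies $|F_n|\le|F_m|\le|F_l|$. Consequently,
\[
\prod_{n\in J}|F_n|\le
\Bigl(|F_l|^{5-|J_1|}\prod_{n\in J_1}|F_n|\Bigr)
\Bigl(|F_m|^{5-|J_2|}\prod_{n\in J_2}|F_n|\Bigr)\prod_{n\in J_3}|F_n| .
\]
Let $i$, $j$ and $k$ maximise $|F_n|$ over $J_1$, $J_2$ and $J_3$, respectively.
The first bracket has five factors, none of which exceeds $|F_i|$. At least
three of them are smooth, and these do not exceed $|F_l|$. The same reasoning
applies to the second bracket, whence
\[
\prod_{n\in J}|F_n|\le|F_lF_m|^3|F_iF_jF_k|^2 .
\]
The indices on the right are as in Lemma~\ref{block}. We sum over the $O(1)$
possible choices for them and integrate.
\end{proof}

\section{Two complementary mean values}

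For $r\in\Q/\Z$ of order $q$, and for $\theta\in\R$, define
\[
\sigma(r)=q^{-1}\sum_{x=1}^qe(rx^3)\qquad\text{and}\qquad
v(\theta)=\int_{-1}^1e(\theta t^3)\,dt .
\]
Both are real, and $\sigma(r+r')=\sigma(r)\sigma(r')$ when $r$ and $r'$ have
coprime orders. By \cite[Theorem 4.2, Lemma 4.3 and Theorem 7.3]{V97}, one has
\begin{equation}\label{std}
\sigma(r)\ll q^{-1/3},\qquad |\sigma(r)|\le2q^{-1/2}\ \text{ for prime $q$},
\qquad v(\theta)\ll(1+|\theta|)^{-1/3}.
\end{equation}
In particular,
\begin{equation}\label{conv}
\sum_{r\in\Q/\Z}|\sigma(r)|^t<\infty\quad(t>6),\qquad
\int_\R|v(\theta)|^t\,d\theta<\infty\quad(t>3).
\end{equation}
The next two lemmata are well known, and we include their short proofs.

\begin{lemma}\label{large}
Suppose that $\alpha\in\R$ and $|f(\alpha)|>P^{3/4+\delta}$. Then there is a
reduced fraction $r=a/q$ with $1\le q\le P^{3/4}$ and $|q\alpha-a|\le P^{-9/4}$
such that
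\[
|f(\alpha)|\le2P\bigl|\sigma(r)v(P^3(\alpha-r))\bigr| .
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $r=a/q$ with $q\le P^2$ and
$|q\alpha-a|\le P^{-2}$. Weyl's inequality \cite[Lemma 2.4]{V97} gives
$f(\alpha)\ll P^{1+\eps}(q^{-1}+P^{-1}+qP^{-3})^{1/4}$, which forces $q\le P$.
Put $\theta=P^3(\alpha-r)$. Then $q(1+|\theta|)\le2P$, and
\cite[Theorem 4.1]{V97} shows that
\[
f(\alpha)-P\sigma(r)v(\theta)\ll q^{1/2+\eps}(1+|\theta|)^{1/2}\ll P^{1/2+\eps}.
\]
This proves the asserted bound for $|f(\alpha)|$. Combined with \eqref{std},
that bound gives $q(1+|\theta|)\ll P^{3/4-3\delta}$, and the other assertions
follow.
\end{proof}

\begin{lemma}\label{eight}
One has $\int_0^1|h(\alpha)|^8\,d\alpha\ll P^5$.
\end{lemma}

\begin{proof}
Denote the integral by $U$. Counting solutions of the underlying equations shows
that $U\le\int_0^1|f|^2|h|^6\,d\alpha$. By Lemma~\ref{large} and \eqref{conv},
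the integral of $|f|^8$ over the set where $|f|>P^{3/4+\delta}$ is $O(P^5)$. We
use H\"older's inequality on this set and Lemma~\ref{wooley} on its complement,
obtaining $U\ll P^{5/4}U^{3/4}+P^{19/4}$. Hence $U\ll P^5$.
\end{proof}

Lemma~\ref{eight} is also contained in the work of Vaughan \cite{V86}. To pass
to two dimensions we use an elementary inequality.

\begin{lemma}\label{pairs}
Let $I$ be a set of $n$ indices, with at most $n/2$ in any one class, and let
$t_j\ge0$ for $j\in I$. Then $\prod_{j\in I}t_j\le\sum(t_it_j)^{n/2}$, the sum
being over pairs of inequivalent indices $i,j\in I$.
\end{lemma}

\begin{proof}
Let $t_i$ be the largest of the numbers, and let $t_j$ be the largest with $j$
inequivalent to $i$. If $m$ members of $I$ are equivalent to $i$, then
$m\le n/2$, and the product is at most $t_i^mt_j^{n-m}\le(t_it_j)^{n/2}$.
\end{proof}

The case $n=10$, together with Lemma~\ref{eight}, gives the first of our two
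mean values, namely
\begin{equation}\label{ten}
\int_{\T^2}|F_4\cdots F_{13}|^{8/5}\,d\ba\ll
\Bigl(\int_0^1|h(\alpha)|^8\,d\alpha\Bigr)^2\ll P^{10}.
\end{equation}
The second concerns the local model of $F_1F_2F_3$. For $\br\in(\Q/\Z)^2$ and
$\bt\in\R^2$, we write $\sigma_j=\sigma(\Lambda_j(\br))$ and
$v_j=v(\Lambda_j(\bt))$.

\begin{lemma}\label{euler}
One has
\[
\sum_{\br\in(\Q/\Z)^2}|\sigma_1\sigma_2\sigma_3|^{8/3}<\infty
\qquad\text{and}\qquad
\int_{\R^2}|v_1v_2v_3|^{8/3}\,d\bt<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{pairs}, the integrand is at most $\sum_{1\le i<j\le3}|v_iv_j|^4$,
and this is integrable by \eqref{conv} and a linear change of variables.

The same step would fail for the series, because $\sum_r|\sigma(r)|^4$ diverges,
so we keep all three factors. Let $B(q)$ be the contribution of those $\br$ that
have order $q$. Then $B$ is multiplicative, and the series equals
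\[
\prod_p\Bigl(1+\sum_{l\ge1}B(p^l)\Bigr).
\]
Suppose that $\br$ has order $p^l$. For $1\le i<j\le3$, the integer
$D=a_ib_j-a_jb_i$ is non-zero, and the coordinates of $D\br$ are integral
combinations of $\Lambda_i(\br)$ and $\Lambda_j(\br)$. One of the latter
therefore has order at least $p^l/|D|$. It follows that at least two of
$\Lambda_1(\br),\Lambda_2(\br),\Lambda_3(\br)$ have order $\gg p^l$. By
\eqref{std}, the two corresponding factors $\sigma_j$ are $O(p^{-l/3})$, and
are even $O(p^{-1/2})$ when $l=1$. As $\br$ runs over $(p^{-l}\Z/\Z)^2$, the
remaining form takes each value in $p^{-l}\Z/\Z$ at most $O(p^l)$ times.
Applying \eqref{std} to these values, we obtain
\[
B(p)\ll p^{-8/3}\cdot p\,(1+p\cdot p^{-4/3})\ll p^{-5/3}
\]
and
\[
B(p^l)\ll p^{-16l/9}\cdot p^l\sum_{m=0}^lp^m\cdot p^{-8m/9}\ll p^{-2l/3}
\qquad(l\ge2).
\]
Each Euler factor is thus $1+O(p^{-4/3})$, and the product converges.
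\end{proof}

\section{Setting up the circle method}

By orthogonality, the integral
\[
\mathcal N_0(P)=\int_{\T^2}F_1\cdots F_s\,d\ba
\]
counts some of the solutions of \eqref{sys} in $[-P,P]^s$, so that
$\mathcal N(P)\ge\mathcal N_0(P)$.

For $Q\ge1$, let $\Omega(Q)$ be the set of $(\br,\bt)\in(\Q/\Z)^2\times\R^2$ for
which $\br$ has order at most $Q$ and $\bt\in[-Q,Q]^2$. The \emph{major arcs}
$\mathfrak N$ are the image of $\Omega(Q)$ in $\T^2$ under the map
$(\br,\bt)\mapsto\br+P^{-3}\bt$. This map is injective on $\Omega(Q)$ once $P$
is large in terms of $Q$. The \emph{minor arcs} are
$\mathfrak n=\T^2\setminus\mathfrak N$. We shall let $P$ tend to infinity first,
and $Q$ only afterwards, so that no rates of convergence are required.

Finally, let $\tau(Q)$ be the contribution to
\[
\sum_{\br\in(\Q/\Z)^2}\int_{\R^2}|\sigma_1\sigma_2\sigma_3v_1v_2v_3|^{8/3}\,d\bt
\]
of the pairs $(\br,\bt)$ outside $\Omega(Q)$. Lemma~\ref{euler} shows that
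$\tau(Q)\to0$ as $Q\to\infty$.

\section{Minor arcs without pruning}

\begin{lemma}\label{minor}
One has
\[
\int_{\mathfrak n}|F_1\cdots F_s|\,d\ba\ll
P^{s-6}\bigl(P^{-\delta}+\tau(Q)^{3/8}\bigr).
\]
\end{lemma}

\begin{proof}
We estimate $F_j$ by $2P$ for $j>13$, and so reduce to the product
$F_1\cdots F_{13}$. Let $\mathfrak L$ be the set of $\ba\in\mathfrak n$ at which
$|F_1|$, $|F_2|$ and $|F_3|$ all exceed $P^{3/4+\delta}$. Theorem~\ref{T3} gives
\begin{equation}\label{small}
\int_{\mathfrak n\setminus\mathfrak L}|F_1\cdots F_{13}|\,d\ba
\ll P^{3/4+\delta}P^{25/4-2\delta}=P^{7-\delta}.
\end{equation}

Now let $\ba\in\R^2$ represent a point of $\mathfrak L$. For $i=1,2,3$, let
$r_i$ be the fraction that Lemma~\ref{large} attaches to $\Lambda_i(\ba)$, and
let $q_i$ be its denominator. There is an identity
$k_1\Lambda_1+k_2\Lambda_2+k_3\Lambda_3=0$ with fixed non-zero integers $k_i$.
Hence
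\[
q_1q_2q_3\sum_{i=1}^3k_ir_i=q_1q_2q_3\sum_{i=1}^3k_i\bigl(r_i-\Lambda_i(\ba)\bigr)
\ll P^{3/2}P^{-9/4}.
\]
The left hand side is an integer, and so it vanishes. The point $\br\in\Q^2$
defined by $\Lambda_1(\br)=r_1$ and $\Lambda_2(\br)=r_2$ therefore satisfies
$\Lambda_3(\br)=r_3$ as well. Write $\ba=\br+P^{-3}\bt$. Then Lemma~\ref{large}
gives
\[
|F_1F_2F_3|\le8P^3|\sigma_1\sigma_2\sigma_3v_1v_2v_3| .
\]
Moreover, since $\ba\in\mathfrak n$, the pair $(\br\bmod\Z^2,\bt)$ lies outside
$\Omega(Q)$. On summing over $\br$ modulo $\Z^2$ and integrating over $\bt$, we
deduce that
\[
\int_{\mathfrak L}|F_1F_2F_3|^{8/3}\,d\ba\ll P^8P^{-6}\tau(Q)=P^2\tau(Q).
\]
By H\"older's inequality and \eqref{ten}, it follows that
\[
\int_{\mathfrak L}|F_1\cdots F_{13}|\,d\ba\ll
\bigl(P^2\tau(Q)\bigr)^{3/8}\bigl(P^{10}\bigr)^{5/8}=P^7\tau(Q)^{3/8}.
\]
Together with \eqref{small}, this proves the lemma.
\end{proof}

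\section{The major arcs}

For fixed $r\in\Q$ and $\theta\in\R$, one has, as $P\to\infty$,
\begin{equation}\label{lim}
P^{-1}f(r+P^{-3}\theta)\to\sigma(r)v(\theta)\qquad\text{and}\qquad
P^{-1}h(r+P^{-3}\theta)\to\rho\,\sigma(r)v(\theta).
\end{equation}
Here $\rho>0$ is the value of Dickman's function at $1/\eta$. The first relation
is elementary. The second expresses the equidistribution of smooth numbers in
residue classes to a fixed modulus; see \cite[Lemma 5.4]{V89} or
\cite[Lemma 8.5]{W91}. For fixed $Q$, bounded convergence now yields
\begin{equation}\label{major}
\lim_{P\to\infty}P^{6-s}\int_{\mathfrak N}F_1\cdots F_s\,d\ba
=\rho^{s-3}\sum_{\operatorname{ord}\br\le Q}\sigma_1\cdots\sigma_s
\int_{[-Q,Q]^2}v_1\cdots v_s\,d\bt .
\end{equation}

The singular series and the singular integral
\[
\mathfrak S=\sum_{\br\in(\Q/\Z)^2}\sigma_1\cdots\sigma_s,\qquad
\mathfrak J=\int_{\R^2}v_1\cdots v_s\,d\bt
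\]
converge absolutely. To see this, estimate the factors with $j>13$ trivially
and apply Lemma~\ref{pairs} with $n=13$. For inequivalent $i$ and $j$, the map
$(\Lambda_i,\Lambda_j)$ is invertible on $\R^2$ and has finite kernel on
$(\Q/\Z)^2$, so the claim follows from \eqref{conv} with $t=13/2$. We may
therefore combine \eqref{major} with Lemma~\ref{minor}, and let $Q\to\infty$, to
conclude that
\begin{equation}\label{asymp}
\lim_{P\to\infty}P^{6-s}\mathcal N_0(P)=\rho^{s-3}\mathfrak S\mathfrak J .
\end{equation}

It remains to show that this limit is positive. We require two results from the
literature, the first from \cite{B89} and the second from \cite{C85}.

\begin{lemma}[Baker]\label{baker}
For any integers $c_1,\dots,c_7$, the equation $c_1x_1^3+\dots+c_7x_7^3=0$ has a
non-trivial integral solution.
\end{lemma}

\begin{lemma}[Cook]\label{cook}
If $s\ge13$ and $p\ne7$, then \eqref{sys} has a non-trivial solution in $\Q_p$.
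\end{lemma}

\begin{lemma}\label{positive}
One has $\mathfrak J>0$ and $\mathfrak S>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of Lebesgue measure on $[-1,1]^s$ under
$\mathbf t\mapsto(\sum a_jt_j^3,\sum b_jt_j^3)$. Its Fourier transform
$v_1\cdots v_s$ is integrable, so $\mu$ has a continuous density, whose value at
the origin is $\mathfrak J$. The substitution $y_j=t_j^3$ shows that, for
$0<\lambda<1$,
\[
\mu([-\lambda,\lambda]^2)\ge3^{-s}\operatorname{vol}\Bigl\{\mathbf y\in[-1,1]^s:
\Bigl|\sum a_jy_j\Bigr|\le\lambda,\ \Bigl|\sum b_jy_j\Bigr|\le\lambda\Bigr\}
\gg\lambda^2 .
\]
Hence $\mathfrak J>0$.

By multiplicativity and orthogonality, $\mathfrak S$ is the absolutely
convergent product of the densities
\[
\chi_p=\lim_{l\to\infty}p^{l(2-s)}M(p^l),
\]
where $M(q)$ is the number of solutions of \eqref{sys} modulo $q$. It suffices
to show that every $\chi_p$ is positive. By Hensel's lemma, this is so when
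\eqref{sys} has a non-singular $p$-adic solution. The Jacobian matrix has
columns $3x_j^2(a_j,b_j)$, so we need a solution whose support meets two
classes. Such a solution is available from \cite{DL}, but it is quickly found
directly.

Lemma~\ref{cook} and the hypothesis at $7$ supply a non-trivial solution
$\mathbf x\in\Q_p^s$. Suppose that its support lies in one class $I$. After
passing to suitable linear combinations of the equations, we may assume that
$b_j=0$, and hence $a_j\ne0$, for $j\in I$. At least eight indices lie outside
$I$, so Lemma~\ref{baker} gives a non-zero $\mathbf y\in\Z^s$, supported
outside $I$, with $\sum b_jy_j^3=0$. Put $A=\sum a_jy_j^3$, and choose $i\in I$
with $x_i\ne0$. When $t\in\Q_p$ is non-zero and sufficiently small, one has
$x_i^3-t^3A/a_i=z^3$ for some non-zero $z\in\Q_p$. On replacing the $i$th
coordinate of $\mathbf x+t\mathbf y$ by $z$, we obtain a solution of the
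required kind.
\end{proof}

Since $\mathcal N(P)\ge\mathcal N_0(P)$, Theorem~\ref{T2} follows from
\eqref{asymp} and Lemma~\ref{positive}.

\section{The remaining systems}

We deduce Theorem~\ref{T1} by the device used in \cite[\S8]{BW07}. The $7$-adic
condition is plainly necessary, so suppose that it holds. If some pair
$(a_j,b_j)$ is zero, then a coordinate vector solves \eqref{sys}. If
Theorem~\ref{T2} applies, then there are infinitely many integral solutions. In
the only remaining case, a non-trivial linear combination of the two forms has
six vanishing coefficients, and we may assume that $b_1=\dots=b_6=0$.

By Lemma~\ref{baker}, there are integers $y_7,\dots,y_{13}$, not all zero, with
$b_7y_7^3+\dots+b_{13}y_{13}^3=0$. A second application of that lemma gives
integers $z_0,\dots,z_6$, not all zero, with
\[
(a_7y_7^3+\dots+a_{13}y_{13}^3)z_0^3+a_1z_1^3+\dots+a_6z_6^3=0 .
\]
The vector $(z_1,\dots,z_6,z_0y_7,\dots,z_0y_{13},0,\dots,0)$ is non-zero and
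satisfies \eqref{sys}. This proves Theorem~\ref{T1}.

\end{document}
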